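\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\eps}{\epsilon_M}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\OO}{\mathcal O}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\Null}{Null}

\title{Sharp error bounds for the modified Sherman--Morrison method\\
and an orthogonal variant with unconditional stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Sherman--Morrison (SM) formula solves $Bx=b$, where $B=A+uv^T$, with two
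solves with $A$, and it is unstable. Hashemi and Nakatsukasa proposed a
three-solve modification (MSM), bounded its errors by a posteriori growth factors,
and asked whether it is stable. We determine its worst-case errors. If $A$ is solved
by a stable LU factorization, $\|A\|$ and $\|B\|$ are comparable, and $\kappa(B)$ is
safely below $\eps^{-1}$, then the backward error is at most of order
$\eps+\eps^2\kappa(A)\kappa(B)$, and the forward error is at most of order $\kappa(B)$
times this. A $4\times4$ family attains both bounds in IEEE arithmetic whenever they
are below one. Hence MSM is neither backward nor forward stable. We then remove the
growth factors altogether. An orthogonal variant (OSM), which works with the
triangular factors of $A$, is backward stable for updates of any rank $k$, with no
assumption on the conditioning, or even the invertibility, of $A$ or $B$. It costs the
$k+1$ solves of the Woodbury formula plus $\OO(nk^2\log n)$ operations, and the
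logarithm disappears for factors of bounded bandwidth.
\end{abstract}

\noindent\textbf{Key words.} Sherman--Morrison formula; Woodbury formula;
backward stability; forward stability

\section{Introduction}
A factorization of a real $n\times n$ matrix $A$ is often at hand when one has to solve
\begin{equation}\label{eq:goal}
Bx=b,\qquad B=A+uv^T .
\end{equation}
Hager~\cite{Hager} surveys the many sources of this problem. The Sherman--Morrison
(SM) formula $x=y-z\theta$, with $y$, $z$ and $\theta$ as in Steps 1--3 of
Algorithm~\ref{alg:MSM}, reuses the factorization and needs two solves. Its weakness is
that $y$ and $z\theta$ may be much larger than their difference;
see~\cite{Yip,HN25} and~\cite[Problem 26.2]{Higham}. To counter this, Hashemi and
Nakatsukasa~\cite{HN26} adapted the mixed block elimination of
Govaerts~\cite{Govaerts} and obtained the modified method (MSM) in
Algorithm~\ref{alg:MSM}.

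\begin{algorithm}[h]
\caption{MSM~\cite{HN26} for solving $(A+uv^T)x=b$.}\label{alg:MSM}
\begin{algorithmic}[1]
\STATE Solve $Ay=b$.
\STATE Solve $Az=u$.
\STATE $\alpha=v^Ty$, \ $\beta=1+(v^Tz)$, \ $\theta=\alpha/\beta$.
\STATE $d=b-u\theta$.
\STATE Solve $Aw=d$.
\STATE $\theta_1=((v^Tw)-\theta)/\beta$.
\STATE $p=z\theta_1$.
\STATE Output $x=w-p$.
\end{algorithmic}
\end{algorithm}

The main results of~\cite{HN26}, Theorems 2.1 and 4.1, say that the computed
solutions satisfy
\begin{equation}\label{eq:HN}
\big(A+\Delta A+(u+\Delta u)(v+\Delta v)^T\big)\wh x=b+\Delta b+
\begin{cases}\Delta F\,\wh y&\text{for SM},\\
\Delta G\,\wh p+\Delta g&\text{for MSM},\end{cases}
\end{equation}
with small relative perturbations of $A$, $u$, $v$ and $b$. The last terms are bounded
through computed intermediate quantities. This gives growth factors that can certify a
given run, but no a priori bound for MSM. The method was stable in all the experiments
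of~\cite{HN26}, and its backward and forward stability were left as open problems.

Several earlier results are close to ours. Govaerts and Pryce~\cite{GP} showed that,
with LU or QR solvers, block elimination followed by one refinement step is accurate
for a well-conditioned bordered system even if $A$ is nearly singular.
Chan~\cite{Chan} treats such systems by deflation, at the price of further solves.
One can also avoid the formula. A dense QR factorization can be updated stably in
$\OO(n^2)$ operations~\cite{GGMS}, though this does not preserve sparsity, and there
are stable linear-cost methods when $A$ is narrowly banded~\cite{Grcar,CG}.

\paragraph{Contributions and organization of the paper.}
In Section~\ref{sec:MSM} we replace the growth factors of MSM by a priori bounds.
In Section~\ref{sec:OSM} we introduce an orthogonal Sherman--Morrison (OSM) method for
updates of any rank and triangular factors of any sparsity pattern. It multiplies each
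entry of the factors as often as the unstable formula does.
In Section~\ref{sec:OSMerr} we prove that OSM satisfies~\eqref{eq:HN} \emph{with no last
term and no assumption on conditioning} (Theorem~\ref{thm:OSM}).
Section~\ref{sec:ex} shows that the bounds for MSM are attained
(Theorem~\ref{thm:sharp}), which answers both stability questions of~\cite{HN26} in the
negative.

\paragraph{Notation and basic assumptions.}
We write $\|\cdot\|$ for the $2$-norm and $\kappa(A)=\|A\|\|A^{-1}\|$. Hats mark
computed quantities. We use the standard floating-point model with unit roundoff $\eps$
and without overflow or underflow. As usual $\gamma_j=j\eps/(1-j\eps)$, and
$\langle j\rangle$ is a product of $j$ factors $(1+\delta)^{\pm1}$ with
$|\delta|\le\eps$, so that $|\langle j\rangle-1|\le\gamma_j$.
The symbols $\lesssim$, $\asymp$ and $\OO$ hide \emph{absolute} constants only, and
$c_0$ is a sufficiently small absolute constant that may differ between statements.
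No higher-order terms are dropped. We use the following standard facts.
\begin{itemize}
\item[(F1)] $\fl(v^Ty)=(v+\Delta v)^Ty$ with $|\Delta v|\le\gamma_n|v|$. For inner
dimension $q$, $|\fl(XY)-XY|\le\gamma_q|X||Y|$ \cite[Ch.~3]{Higham}.
\item[(F2)] Substitution with a nonsingular triangular $T$ of order $n$ solves a system
with matrix $T+\Delta T$, where $|\Delta T|\le\gamma_n|T|$. Gaussian elimination gives a
permutation $\Pi$ and lower and upper triangular factors $L$ and $R$ with
$|\Pi A-LR|\le\gamma_n|L||R|$ \cite[Thms.~8.5 and 9.3]{Higham}.
\item[(F3)] Householder QR of $G\in\R^{p\times q}$ gives an upper trapezoidal $\wh S$
with $G+\Delta G=Q\wh S$, where $Q$ is orthogonal and
$\|\Delta Ge_j\|\lesssim pq\,\eps\|Ge_j\|$ for all $j$. A column of $Q$ formed from the
reflectors has error $\OO(pq\,\eps)$ \cite[Lem.~19.3 and Thm.~19.4]{Higham}.
\item[(F4)] For the computed thin SVD $\wh Q,\wh\Sigma,\wh W$ of $X\in\R^{n\times m}$,
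there are $\wt Q$ and $\wt W$ with orthonormal columns, within distance
$c_{\rm svd}\eps$ of $\wh Q$ and $\wh W$, such that
$\|\wt Q\wh\Sigma\wt W^T-X\|\le c_{\rm svd}\eps\|X\|$. Here $c_{\rm svd}$ is a modestly
growing function of $n$ and $m$ \cite[\S4.9]{LAPACK}.
\end{itemize}

\section{Error bounds for MSM}\label{sec:MSM}
Let $B$ be nonsingular and $b\ne0$. We measure the backward error by
\[
\eta(\wh x)=\frac{\|b-B\wh x\|}{N\|\wh x\|+\|b\|}\le1,
\qquad N=\|A\|+\|u\|\|v\| .
\]
The Rigal--Gaches backward error $\omega$ of~\cite{HN26} has $\|B\|$ in place of $N$, so
$\eta\le\omega\le(N/\|B\|)\eta$. The factor $N/\|B\|$ is present in the bounds
of~\cite{HN26} too.

The capacitance is $\beta=\det B/\det A$. We therefore record how much the solver
perturbs the determinant of $A$, as well as how much it perturbs $A$. Assume that
$A_0$ is a fixed nonsingular matrix with $\|A_0-A\|\le\nu\|A\|$, and that for each
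right-hand side $c$ the solver returns $A_c^{-1}c$, where
\begin{equation}\label{eq:solver}
\|A_c-A\|\le\nu\|A\|,\qquad
\Big|\frac{\det A_c}{\det A_0}-1\Big|\le\vartheta,\qquad \nu\ge\gamma_{n+5}.
\end{equation}
Put $K_A=N\|A_0^{-1}\|$ and $K_B=N\|B^{-1}\|\ge1$.

\begin{theorem}\label{thm:MSM}
Assume~\eqref{eq:solver} and $\chi:=n\nu K_B+\vartheta\le c_0$. Then
$\wh\beta\neq0$, and the solution computed by MSM satisfies
\[
\eta(\wh x)\lesssim\nu(1+\chi K_A),\qquad
\frac{\|\wh x-x\|}{\|x\|}\lesssim\nu K_B(1+\chi K_A).
\]
\end{theorem}

\begin{proof}
We first compare the capacitances that belong to the different solves. From this we
bound $\wh w$, and then the residual. Note that $\nu\le\nu K_B\le\chi$.

\emph{The capacitances.} Let $A_1,A_2,A_3$ be the matrices $A_c$ of Steps 1, 2 and 5.
By (F1), $\fl(v^T\wh y)=v_1^T\wh y$ and $\fl(v^T\wh z)=v_2^T\wh z$, with
$\|v_i-v\|\le\nu\|v\|$. Set $v_0=v_3=v$ and, for $i=0,\dots,3$,
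\[
B_i=A_i+uv_i^T,\qquad \beta_i=1+v_i^TA_i^{-1}u=\det B_i/\det A_i .
\]
Then $\|B^{-1}\|\|B_i-B\|\le\nu K_B\le c_0$. Hence $B_i$ is nonsingular and, for every
vector $c$,
\begin{equation}\label{eq:Bi}
\|B_i^{-1}c\|\asymp\|B^{-1}c\|,\qquad \|c^TB_i^{-1}\|\asymp\|c^TB^{-1}\| .
\end{equation}
The eigenvalues of a matrix $E$ are at most $\|E\|$ in modulus, so
\begin{equation}\label{eq:det}
|\det(I+E)-1|\le(1+\|E\|)^n-1 .
\end{equation}
Thus $\det B_i/\det B=1+\OO(n\nu K_B)$, and~\eqref{eq:solver} gives
\begin{equation}\label{eq:beta}
\beta_i\ne0,\qquad \beta_i/\beta_j=1+\OO(\chi).
\end{equation}
The case $i=2$ shows that $\wh\beta=\beta_2\langle1\rangle\ne0$, so Step 5 is indeed
reached. Direct multiplication gives $B_iA_i^{-1}u=\beta_iu$ and
$v_i^TA_i^{-1}B_i=\beta_iv_i^T$. Therefore
\begin{equation}\label{eq:ident}
v_i^TA_i^{-1}=\beta_iv_i^TB_i^{-1},\qquad
A_i^{-1}-B_i^{-1}=\beta_i(B_i^{-1}u)(v_i^TB_i^{-1}).
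\end{equation}

\emph{Bounding $\|A_3^{-1}\|$.} We claim that $N\|A_3^{-1}\|\lesssim K_A$. If
$K_A\le K_B$, then $\|A_0^{-1}\|\|A_3-A_0\|\le2\nu K_B\le\frac12$, and the Neumann
series proves the claim. If $K_A>K_B$, then~\eqref{eq:Bi}, \eqref{eq:beta}
and~\eqref{eq:ident} give
\[
\|A_3^{-1}\|\le\|B_3^{-1}\|+\|A_3^{-1}-B_3^{-1}\|
\lesssim\|B^{-1}\|+\|A_0^{-1}-B_0^{-1}\|\lesssim\|A_0^{-1}\| .
\]

\emph{Bounding $\|\wh w\|$.} Let $x_1=B_1^{-1}b$, so that $\|x_1\|\lesssim\|x\|$.
By~\eqref{eq:ident} and~\eqref{eq:beta},
\[
\wh\theta=\frac{v_1^TA_1^{-1}b}{\beta_2}\langle2\rangle=(1+\xi)\,v_1^Tx_1,
\qquad|\xi|\lesssim\chi .
\]
Step 4 gives $\wh d=b-u\wh\theta+f$, where
$\|f\|\le\gamma_2(\|b\|+|\wh\theta|\|u\|)\lesssim\nu N\|x\|$. Since
$uv_1^Tx_1=b-A_1x_1$, we have $\wh d=(1+\xi)A_1x_1-\xi b+f$. Hence
\[
\wh w=(1+\xi)x_1+A_3^{-1}\big((1+\xi)(A_1-A_3)x_1-\xi b+f\big),
\]
and so
\begin{equation}\label{eq:w}
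N\|\wh w\|\lesssim(1+\nu K_A)N\|x\|+\chi K_A\|b\| .
\end{equation}

\emph{Bounding the residual.} This step is a condensed form of the argument
in~\cite[\S4.1]{HN26}. Write $\fl(v^T\wh w)=v_4^T\wh w$ with $\|v_4-v\|\le\nu\|v\|$, and
put
\[
\tau=(v_4^T\wh w-\wh\theta)/\beta_2,\qquad M=\|\wh w\|+|\tau|\|\wh z\| .
\]
Then $\wh\theta_1=\tau\langle3\rangle$, so $\wh x=\wh w-\tau\wh z+e$ with
$\|e\|\le\gamma_5M$. It follows that $M\le2\|\wh w\|+\|\wh x\|+\gamma_5M$, that is,
$M\lesssim\|\wh w\|+\|\wh x\|$. Since $\beta_2=1+v_2^T\wh z$, we also have
$\wh\theta+\tau=v_4^T\wh w-\tau v_2^T\wh z$, and thus
$|\wh\theta+\tau-v^T\wh x|\lesssim\nu\|v\|M$. Now
\[
r:=b-B\wh x=(b-u\wh\theta-A\wh w)-\tau(u-A\wh z)-Ae+u(\wh\theta+\tau-v^T\wh x).
\]
The first bracket equals $(A_3-A)\wh w-f$, and the second equals $(A_2-A)\wh z$. So
$\|r\|\lesssim\|f\|+\nu NM$, and~\eqref{eq:w} yields
\begin{equation}\label{eq:r}
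\|r\|\lesssim\nu N\|\wh x\|+\nu(1+\nu K_A)N\|x\|+\nu\chi K_A\|b\| .
\end{equation}

\emph{Conclusion.} We have $N\|\wh x-x\|\le K_B\|r\|$. Insert
$\|\wh x\|\le\|x\|+\|\wh x-x\|$ and $\|b\|\le N\|x\|$ in~\eqref{eq:r}. The term in
$\|\wh x-x\|$ can be absorbed because $\nu K_B\le c_0$, and the forward bound follows.

The backward bound is trivial if $\nu\chi K_A>c_0$, because $\eta\le1$. Otherwise
$\nu(1+\nu K_A)K_B\le2c_0$. Insert $N\|x\|\le N\|\wh x\|+K_B\|r\|$ in~\eqref{eq:r} and
absorb the term in $\|r\|$. This gives
$\|r\|\lesssim\nu(1+\chi K_A)(N\|\wh x\|+\|b\|)$.
\end{proof}

\begin{corollary}\label{cor:MSM}
{\rm(a)} Suppose that the solves use substitution with nonsingular factors $L$ and $R$ as in
{\rm(F2)}. Take $A_0=\Pi^TLR$ and
$\nu=\max\{\gamma_{n+5},\,\gamma_{3n}\|\,|L||R|\,\|/\|A\|\}$. If $n\nu K_B\le c_0$, then,
however large $K_A$ is,
\begin{equation}\label{eq:LU}
\eta(\wh x)\lesssim\nu+n\nu^2K_AK_B,\qquad
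\frac{\|\wh x-x\|}{\|x\|}\lesssim\nu K_B+n\nu^2K_AK_B^2 .
\end{equation}
{\rm(b)} Suppose only that $A$ is nonsingular and $\|A_c-A\|\le\nu\|A\|$, with
$\nu\ge\gamma_{n+5}$. Take $A_0=A$. If $n\nu(K_B+\kappa(A))\le c_0$, then
$\eta(\wh x)\lesssim\nu+n\nu^2K_A(K_B+\kappa(A))$, and $K_B$ times this bounds the
relative forward error.
\end{corollary}

\begin{proof}
(a) By (F2), $\Pi A_c=(L+\Delta L)(R+\Delta R)$ and
$|\Pi(A_c-A)|\le(3\gamma_n+\gamma_n^2)|L||R|\le\gamma_{3n}|L||R|$. The perturbed factors
are triangular, and their diagonal entries have relative errors at most $\gamma_n$. So
we may take $\vartheta=(1+\gamma_n)^{2n}-1\lesssim n\nu$.

(b) By~\eqref{eq:det} we may take $\vartheta\lesssim n\nu\kappa(A)$.
\end{proof}

Part (b) covers the solvers of~\cite{HN26}, since a small relative perturbation of the
right-hand side can be moved into the matrix by a rank-one term. In part (a), $K_A$ is
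within a factor of two of $N\|A^{-1}\|$ when $\nu\kappa(A)\le\frac12$. The bound contains
no term in $K_A^2$. This accounts for the stability observed in~\cite{HN26} when $A$ is
very ill-conditioned and $B$ is well-conditioned, and it is the counterpart for MSM of
the phenomenon found in~\cite{GP}.

\section{An orthogonal Sherman--Morrison (OSM) method}\label{sec:OSM}
We now consider $B=A+UV^T$ with $U,V\in\R^{n\times k}$ and $1\le k<n$, and put $m=k+1$.
Factors $\Pi,L,R$ as in (F2) are given. They may be singular. We exclude only the
degenerate cases in which $L$, $R$, $U$ or $b$ is zero.

If $\alpha\neq0$, then $x=f/\alpha$ solves $Bx=b$ exactly when, for some
$\theta\in\R^k$,
\begin{equation}\label{eq:hom}
-b\alpha+U\theta+Af=0,\qquad V^Tf-\theta=0 .
\end{equation}
The SM and Woodbury formulas describe the solutions $(\alpha,\theta,f)$ of the first
equation by the basis
\[
\begin{bmatrix}1&0\\0&I_k\\A^{-1}b&-A^{-1}U\end{bmatrix},
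\]
and then impose the second. The columns of this basis can be nearly parallel.
Orthogonalizing them afterwards does not undo the rounding errors already made. OSM
instead keeps the basis orthonormal during the triangular substitutions.

The idea of reorthonormalizing a marching solution is due to Godunov~\cite{Godunov} and
Conte~\cite{Conte}, who used it for boundary value problems. Orthogonal elimination from
the right is used for dense banded-Hessenberg systems in~\cite{BBD} and the work cited
there. Stewart~\cite{Stewart} gave a recursive, nonorthogonal solver for block
Hessenberg systems that exploits sparsity by working with the original blocks. Our
procedure combines these features.

\subsection{Substitution with an orthonormal basis}
Let $P\in\R^{p\times m}$, and let $T\in\R^{p\times p}$ be lower triangular with
$t_{ij}=0$ for $i-j>\ell$. The choice $\ell=n$ is always allowed.
Algorithm~\ref{alg:null} computes $Z\in\R^{(m+p)\times m}$ such that, in exact
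arithmetic, $Z^TZ=I$ and $[P\ \,T]Z=0$; see Lemma~\ref{lem:null}. We write
$Z=[\Theta;X]$, where $\Theta$ consists of the first $m$ rows.

\begin{algorithm}[h]
\caption{$Z=\Null(P,T)$. The number $q=\max\{\ell,m\}$ is the same in all calls.}
\label{alg:null}
\begin{algorithmic}[1]
\STATE If $p\le m$, compute the Householder QR factorization of $[P\ \,T]^T$ and return
the last $m$ columns of its square orthogonal factor.
\STATE Split the indices into $J=\max\{2,\lfloor p/q\rfloor\}$ consecutive groups whose
sizes differ by at most one. Call the resulting blocks $P_j$ and $T_{ij}$.
\STATE $Z_1=[\Theta_1;X_1]=\Null(P_1,T_{11})$, \ $\Phi_1=\Theta_1$.
\FOR{$j=2,\dots,J$}
\STATE $G_j=P_j\Phi_{j-1}+T_{j,j-1}X_{j-1}$.
\STATE $Z_j=[\Theta_j;X_j]=\Null(G_j,T_{jj})$, \ $\Phi_j=\Phi_{j-1}\Theta_j$.
\ENDFOR
\STATE Set $Z=Z_J$. For $j=J-1,\dots,1$, set $Z\leftarrow\diag(Z_j,I)Z$. Return $Z$.
\end{algorithmic}
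\end{algorithm}

The partition makes $T$ block bidiagonal, since either $J=2$ or all groups have size at
least $\ell$. Each update in Step 8 only replaces the first $m$ rows of $Z$ by their
product with $Z_j$. An upper triangular $T$ is handled by reversing the order of the
equations and of the last $p$ unknowns.

\subsection{The method and its cost}
Algorithm~\ref{alg:OSM} applies this procedure to $L$ and to $R$, and then imposes the
second equation of~\eqref{eq:hom}. Its input is normalized so that
\begin{equation}\label{eq:scale}
\Pi=I,\qquad \|L\|_F,\ \|R\|_F,\ \|U\|_F,\ \|b\|\in(\tfrac12,1].
\end{equation}
To achieve this, apply $\Pi$ to $U$ and $b$, divide $L,R,U,b$ by suitable powers of two
$\lambda_1,\dots,\lambda_4$, and multiply $V$ by $\lambda_3/(\lambda_1\lambda_2)$.
At the end, multiply the output by $\lambda_4/(\lambda_1\lambda_2)$. These operations
are exact. The factors need to be normalized only once, when they are computed.

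\begin{algorithm}[h]
\caption{OSM for solving $(A+UV^T)x=b$, normalized as in~\eqref{eq:scale}.}
\label{alg:OSM}
\begin{algorithmic}[1]
\STATE $[\Theta_L;Y]=\Null([-b\ \,U],L)$.
\STATE $[\Theta_R;X]=\Null(-Y,R)$.
\STATE Compute a thin SVD $X=Q\Sigma W^T$. Set $F=Q\Sigma$ and
$[a^T;H]=\Theta_L\Theta_RW$, where $H\in\R^{k\times m}$.
\STATE Form $C=V^TF-H\in\R^{k\times m}$, and reduce it to upper trapezoidal form $S$ by
Householder QR.
\STATE Let $j$ be the first index with $S_{jj}=0$, or $j=m$ if there is none. Set $s_j=1$
and $s_i=0$ for $i>j$. Solve $Ss=0$ for $s_1,\dots,s_{j-1}$ by back substitution.
\STATE $\alpha=a^Ts$. If $\alpha=0$, replace it by $\eps$. Output $x=(Fs)/\alpha$.
\end{algorithmic}
\end{algorithm}

The matrix $C$ plays the role of the capacitance. The SVD makes the columns of $F$
orthogonal, so that no cancellation occurs in $Fs$.

\begin{proposition}\label{prop:cost}
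Let $L$ and $R$ have bandwidth at most $\ell\le n$, and count $\OO(nm^2)$ operations for
the SVD, as is customary. Then OSM uses at most
\[
2(k+1)\big(\nnz(L)+\nnz(R)\big)+\OO\big(nk^2\log(2+\ell/k)\big)
\]
operations, where $\nnz$ is the number of nonzero entries.
\end{proposition}

\begin{proof}
Consider Algorithm~\ref{alg:null} with $p=n$. A nonzero of $T$ lies in at most one block
$T_{j,j-1}$ in the whole recursion, and costs $2m$ operations there. Every group has size
at least $m/2$. Hence the remaining work in a call of size $p$, excluding its subcalls,
is $\OO(pm^2)$. All calls below the root have size at most $2q$, so they are bisected
until Step 1 applies. There are thus $\OO(\log(2+\ell/m))$ levels, each of cost
$\OO(nm^2)$. Steps 3--6 of OSM cost $\OO(nm^2)$.
\end{proof}

The first term is the cost of the $k+1$ solves in the Woodbury formula, whose other steps
cost $\OO(nk^2)$. For $k=1$ and dense factors, OSM and SM both take $(4+o(1))n^2$
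operations, while MSM takes $(6+o(1))n^2$.

\section{Error bounds for OSM}\label{sec:OSMerr}
We first show that Algorithm~\ref{alg:null} is stable for every input.

\begin{lemma}\label{lem:null}
Let $p=n\ge m$ and $n^2\sqrt m\,\eps\le c_0$. For the output $\wh Z$ of
Algorithm~\ref{alg:null} there are a matrix $\wt Z$ with orthonormal columns and a number
$e\lesssim n^2\sqrt m\,\eps$ such that
\begin{equation}\label{eq:null}
\|\wh Z-\wt Z\|\le e,\qquad
\|c^T\wt Z\|\le e\|c\|\quad\text{for every row $c^T$ of }[P\ \,T].
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda=C_1nm^{3/2}\eps$, with $C_1$ a large absolute constant. Consider a product
of inner dimension at most $2n$ in which each factor has at most $m$ rows or at most $m$
columns. By (F1), its rounding error is at most $m\gamma_{2n}\le\lambda$ times the product
of the norms. Hence, if $\|\wt X\|,\|\wt Y\|\le1$, $\|\wh X-\wt X\|\le\delta_1$ and
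$\|\wh Y-\wt Y\|\le\delta_2$, then
\begin{equation}\label{eq:prod}
\|\fl(\wh X\wh Y)-\wt X\wt Y\|\le(1+\delta_1)(1+\delta_2)(1+\lambda)-1 .
\end{equation}
This remains true if $\wh X$ is bordered by an identity block, which requires no
arithmetic.

We prove~\eqref{eq:null} for every call by induction, with $e=(1+\lambda)^{2D-1}-1$,
where $D$ is the number of nodes in the recursion tree of that call. The full tree has at
most $2n/m$ leaves, so $D\le4n/m$ and $e\lesssim n^2\sqrt m\,\eps$, as required.

If $D=1$, let $\wt Z$ consist of the last $m$ columns of the matrix $Q$ in (F3). It
annihilates the perturbed rows of $[P\ \,T]$. So both bounds hold with
$\OO(m^{5/2}\eps)\le\lambda$.

Now let $D>1$. The induction hypothesis gives $\wt Z_j=[\wt\Theta_j;\wt X_j]$ and $e_j$
for the $j$th subcall, applied to its computed input. Set
\[
\pi_j=\prod_{i\le j}(1+e_i)(1+\lambda)\le(1+\lambda)^{2D-2}.
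\]
Define $\wt\Phi_j$, $\wt G_j$ and $\wt Z$ by performing the products and sums of
Steps 3--8 exactly, starting from the $\wt Z_j$. Then $\wt Z$ is a product of matrices with
orthonormal columns, so it has orthonormal columns. Repeated use of~\eqref{eq:prod} in
Step 8 gives $\|\wh Z-\wt Z\|\le\pi_J-1\le e$. In the same way, the matrices
$K_j:=[\Phi_j;X_j]=\diag(\Phi_{j-1},I)Z_j$, with $\Phi_0=I$, satisfy
\begin{equation}\label{eq:K}
\|\wt K_j\|\le1,\qquad\|\wh K_j-\wt K_j\|\le\pi_j-1 .
\end{equation}

Let $c^T$ be a row of $[P\ \,T]$ in group $j$. Let $\wt c^{\,T}$ and $\wh c^{\,T}$ be the
corresponding rows of $[\wt G_j\ \,T_{jj}]$ and $[\wh G_j\ \,T_{jj}]$, where $G_1=P_1$.
For $j\ge2$ we have $G_j=[P_j\ \,T_{j,j-1}]K_{j-1}$. So~\eqref{eq:prod}
and~\eqref{eq:K} give
\[
\|\wt c\|\le\|c\|,\qquad\|\wh c-\wt c\|\le h\|c\|,\qquad h=(1+\lambda)\pi_{j-1}-1,
\]
and for $j=1$ these bounds are trivial. The top block of $\wt Z$ is
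$\wt\Theta_1\cdots\wt\Theta_J$, and its block for group $i$ is
$\wt X_i\wt\Theta_{i+1}\cdots\wt\Theta_J$. As $T$ is block bidiagonal,
$c^T\wt Z=\wt c^{\,T}\wt Z_j\wt\Theta_{j+1}\cdots\wt\Theta_J$. Therefore
\[
\|c^T\wt Z\|\le e_j\|\wh c\|+\|\wh c-\wt c\|
\le\big(e_j(1+h)+h\big)\|c\|=(\pi_j-1)\|c\|\le e\|c\| . \qedhere
\]
\end{proof}

\subsection{Backward error of OSM}
\begin{theorem}\label{thm:OSM}
Suppose that $\epsilon_*:=\big(n^2(k+1)+c_{\rm svd}\big)\eps\le c_0$. For all data as in
Section~\ref{sec:OSM}, OSM runs to completion and its output satisfies
\begin{equation}\label{eq:OSM}
\big(A+\Delta A+(U+\Delta U)(V+\Delta V)^T\big)\wh x=b+\Delta b,
\end{equation}
where
\[
\|\Delta A\|\lesssim\epsilon_*\|L\|_F\|R\|_F,\quad
\|\Delta U\|\lesssim\epsilon_*\|U\|_F,\quad
\|\Delta V\|\lesssim\epsilon_*\|V\|_F,\quad
\|\Delta b\|\lesssim\epsilon_*\|b\| .
\]
\end{theorem}

With partial pivoting, $\|L\|_F\|R\|_F\le n^2\rho_n\|A\|$, where $\rho_n$ is the pivot
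growth. This is the factor that already occurs in the standard bound for a single solve
with $A$. The theorem places no restriction on the size of $\|U\|\|V\|$ relative to
$\|A\|$.

\begin{proof}
The bounds are invariant under the normalization, so assume~\eqref{eq:scale}. Steps 5
and 6 divide only by nonzero numbers, so there is no breakdown. To lighten the notation,
$F,a,H,C,S,s,\alpha$ denote computed quantities. Note that $\|s\|\ge1$.

\emph{The basis.} Lemma~\ref{lem:null} gives matrices $[\wt\Theta_L;\wt Y]$ and
$[\wt\Theta_R;\wt X]$ with orthonormal columns, within $\OO(\epsilon_*)$ of the results
of Steps 1 and 2. The inputs of these steps have Frobenius norm $\OO(\sqrt m)$. Summing
the squares of the row bounds in~\eqref{eq:null} therefore gives
\begin{equation}\label{eq:two}
[-b\ \,U]\wt\Theta_L+L\wt Y=\OO(\epsilon_*),\qquad
\wt Y\wt\Theta_R=R\wt X+\OO(\epsilon_*).
\end{equation}
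By (F1) and (F4), there is an orthogonal $\wt W$ with
\[
F=\wt X\wt W+\OO(\epsilon_*),\qquad
[a^T;H]=\wt\Theta_L\wt\Theta_R\wt W+\OO(\epsilon_*).
\]
Put $Z=[a^T;H;F]$. The matrix
$[\wt\Theta_L\wt\Theta_R;\wt Y\wt\Theta_R;\wt X]\wt W$ has orthonormal columns, and
by~\eqref{eq:two} it equals $[a^T;H;RF;F]+\OO(\epsilon_*)$. Using $\|L\|,\|R\|\le1$
and~\eqref{eq:two} again, we obtain
\begin{equation}\label{eq:basis}
\|Z\|\lesssim1,\qquad\|Zs\|\gtrsim\|s\|,\qquad
\big\|[-b\ \,U\ \,LR]Z\big\|\lesssim\epsilon_* .
\end{equation}
Moreover, $F=\fl(\wh Q\wh\Sigma)=Q'\wh\Sigma$, where $Q'$ is within $\OO(\epsilon_*)$ of a
matrix with orthonormal columns. Hence
\begin{equation}\label{eq:nocancel}
\sum_j\|Fe_j\||s_j|\lesssim\|\wh\Sigma s\|_1\le\sqrt m\,\|\wh\Sigma s\|
\lesssim\sqrt m\,\|Fs\| .
\end{equation}

\emph{The capacitance equation.} In Step 5, the rows of $S$ with index at least $j$
annihilate $s$ exactly. By (F2), $(S+\Delta S)s=0$ with $|\Delta S|\le\gamma_k|S|$.
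Together with (F1) and (F3), this gives $(V^TF-H+E)s=0$, where
\[
\|Ee_i\|\lesssim(n+m^2)\eps\big(\|V\|_F\|Fe_i\|+1\big),\qquad i=1,\dots,m.
\]
Since $(n+m^2)\sqrt m\,\eps\lesssim\epsilon_*$, we get from~\eqref{eq:nocancel} that
\begin{equation}\label{eq:cap}
\|V^TFs-Hs\|\lesssim\epsilon_*\big(\|V\|_F\|Fs\|+\|s\|\big).
\end{equation}

\emph{The output.} Put $f=\alpha\wh x$. By (F1) and~\eqref{eq:nocancel},
\begin{equation}\label{eq:out}
\|f-Fs\|\le\gamma_{m+1}\sum_j\|Fe_j\||s_j|\lesssim\epsilon_*\|Fs\|,\qquad
|\alpha-a^Ts|\lesssim\epsilon_*\|s\| .
\end{equation}
The second bound also holds when $\alpha$ is replaced by $\eps$, because $\|s\|\ge1$.

\emph{Constructing $\Delta V$.} By~\eqref{eq:cap} and~\eqref{eq:out},
$\|V^Tf-Hs\|\lesssim\epsilon_*(\|V\|_F\|f\|+\|s\|)$. Splitting this vector in proportion
to the two terms, we write
\[
V^Tf-Hs=g_1+g_2,\qquad\|g_1\|\lesssim\epsilon_*\|V\|_F\|f\|,\qquad
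\|g_2\|\lesssim\epsilon_*\|s\| .
\]
Set $\Delta V=-fg_1^T/\|f\|^2$. If $f=0$, then $g_1=0$ and we set $\Delta V=0$. In both
cases $\|\Delta V\|\lesssim\epsilon_*\|V\|_F$ and $\theta:=(V+\Delta V)^Tf=Hs+g_2$.

\emph{Constructing $\Delta A$, $\Delta U$ and $\Delta b$.} The vector
$\zeta=[\alpha;\theta;f]$ equals $Zs+\OO(\epsilon_*\|s\|)$. By~\eqref{eq:basis},
$\|\zeta\|\asymp\|s\|$. By~\eqref{eq:basis} and $\|A-LR\|\le\gamma_n$, the residual
$r=[-b\ \,U\ \,A]\zeta$ satisfies $\|r\|\lesssim\epsilon_*\|\zeta\|$. Define
\[
[-\Delta b\ \ \Delta U\ \ \Delta A]=-r\zeta^T/\|\zeta\|^2 .
\]
Each block has norm $\OO(\epsilon_*)$, and
$(A+\Delta A)f+(U+\Delta U)\theta=\alpha(b+\Delta b)$. Division by $\alpha$
gives~\eqref{eq:OSM}.
\end{proof}

\subsection{Forward error of OSM}
\begin{corollary}
Let $B$ be nonsingular and $K=(\|L\|_F\|R\|_F+\|U\|_F\|V\|_F)\|B^{-1}\|$. If, in addition
to the hypothesis of Theorem~\ref{thm:OSM}, $\epsilon_*K\le c_0$, then
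$\|\wh x-x\|\lesssim\epsilon_*K\|x\|$.
\end{corollary}

\begin{proof}
By~\eqref{eq:OSM} and $\|b\|\le\|B\|\|x\|$,
\[
\|\wh x-x\|\le\|B^{-1}\|\|b-B\wh x\|\lesssim\epsilon_*K(\|\wh x\|+\|x\|).
\]
Now use $\|\wh x\|\le\|x\|+\|\wh x-x\|$ and absorb the last term.
\end{proof}

\section{Examples}\label{sec:ex}
We return to MSM. The examples below are exact traces of the algorithm, not the results of
experiments. The arithmetic is binary with precision $t$, so that $\eps=2^{-t}$, and it
rounds to nearest with ties to even. The floating-point numbers in $[1,2]$ are the multiples of
$2\eps$.

\subsection{The bounds for MSM are attained}
Let $\mu$ and $\delta$ be powers of two with $2\eps\le\mu\le\frac14$ and
$\eps^2/\mu\le\delta\le\frac14$. Put
\[
\rho=\frac{\eps}{2\mu}\in[2\eps,\tfrac14],\qquad g=\frac\rho\delta,\qquad
\sigma=\frac{\eps}4\max\{1,g\}=\max\Big\{\frac{\eps}4,\frac{\eps^2}{8\mu\delta}\Big\}
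\le\frac18 ,
\]
and consider the floating-point data
\begin{equation}\label{eq:family}
A=\begin{bmatrix}1&0&0&\delta\\0&1&-1&1\\0&0&1&-1-\mu\\0&0&0&\delta\end{bmatrix},\quad
u=\begin{bmatrix}0\\0\\0\\1\end{bmatrix},\quad
v=\begin{bmatrix}1\\1\\0\\0\end{bmatrix},\quad
b=\begin{bmatrix}1+\rho\\0\\\sigma\\1+\rho\end{bmatrix}.
\end{equation}
Gaussian elimination with partial pivoting returns $L=I$ and $R=A$, so each solve is a back
substitution.

\begin{theorem}\label{thm:sharp}
For~\eqref{eq:family} we have $\kappa(A)\asymp K_A\asymp1/\delta$ and
$\kappa(B)\asymp K_B\asymp1/\mu$. With or without fused multiply-add, the solution computed
by MSM satisfies
\[
\eta(\wh x)\ge\frac\sigma{10}\asymp\eps+\eps^2K_AK_B,\qquad
\frac{\|\wh x-x\|}{\|x\|}\ge\frac13\min\Big\{1,\frac\sigma\mu\Big\}
\asymp\min\{1,\ \eps K_B+\eps^2K_AK_B^2\}.
\]
\end{theorem}

\begin{proof}
We have $z=A^{-1}u=(-1,\mu/\delta,(1+\mu)/\delta,1/\delta)^T$, so $\beta=\mu/\delta$,
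$\det A=\delta$ and $\det B=\mu$. Both matrices have bounded entries, and their leading
$3\times3$ minor is $1$. Cramer's rule thus gives $\|A^{-1}\|\asymp1/\delta$ and
$\|B^{-1}\|\asymp1/\mu$. Also $1\le\|A\|,\|B\|\le N\le\|A\|_F+\sqrt2<4.1$. Substitution
confirms that
\[
x=(1+\rho+\delta\sigma/\mu,\ 0,\ -\sigma/\mu,\ -\sigma/\mu)^T .
\]

\emph{Steps 1 and 2.} The vector $z$ is computed exactly, and so is
$\wh y_4=(1+\rho)/\delta$. Next,
\[
\sigma+(1+\mu)\wh y_4=\big((1+\mu+\rho)+\mu\rho+\delta\sigma\big)/\delta .
\]
Here $1+\mu+\rho$ is a floating-point number in $[1,2)$, while $\mu\rho=\eps/2$ and
$\delta\sigma\le\eps/16$. The two small terms are rounded away, whether separately or
together. Hence
\[
\wh y=\big(0,\ \mu/\delta,\ (1+\mu+\rho)/\delta,\ (1+\rho)/\delta\big)^T .
\]

\emph{Steps 3 and 4.} We get $\wh\alpha=\beta$ and $\wh\beta=\fl(1+\fl(\beta-1))$, where
$\beta\ge8\eps$ is a power of two. If $\beta\le1/\eps$, both operations are exact. If
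$\beta\ge2/\eps$, both round to $\beta$. So $\wh\beta=\beta$, $\wh\theta=1$ and
$\wh d=(1+\rho,0,\sigma,\rho)^T$.

\emph{Step 5.} We get $\wh w_4=g$ and $\wh w_3=\fl((1+\mu)g+\sigma)=:(1+\mu)g+\sigma'$. If
$g\ge1$, then $\sigma=\eps g/4$ and $\sigma'=0$. Otherwise $0\le\sigma'\le2\sigma=\eps/2$,
because $(1+\mu)g$ is a floating-point number. Note that $\mu g=\eps/(2\delta)$ is a power
of two in $[2\eps,1/(8\eps)]$. The difference of two floating-point numbers within a factor
of two of each other is exact~\cite[Thm.~2.5]{Higham}. This applies to $\wh w_3-\wh w_4$, so
\[
\wh w=\big(1,\ \mu g+\sigma',\ (1+\mu)g+\sigma',\ g\big)^T .
\]

\emph{Steps 6--8.} The number $1+\mu g$ is representable and $\sigma'\le\eps/2$, so
$\fl(v^T\wh w)=1+\mu g$. The remaining operations are exact. They give
\[
\wh\theta_1=\mu g/\beta=\rho,\qquad\wh p=(-\rho,\ \mu g,\ (1+\mu)g,\ g)^T,\qquad
\wh x=(1+\rho,\ \sigma',\ \sigma',\ 0)^T .
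\]

The residual is $(0,0,\sigma-\sigma',-\sigma')^T$, whose norm is at least $\sigma/\sqrt2$.
Since $\|\wh x\|<1.26$ and $\|b\|<1.8$, we have $N\|\wh x\|+\|b\|<7$, and so
$\eta\ge\sigma/10$. Finally, $\|\wh x-x\|\ge|x_4|=\sigma/\mu$ and
$\|x\|\le1.26+\|\wh x-x\|$, which gives the forward bound.
\end{proof}

Padding~\eqref{eq:family} with an identity block extends the theorem to every $n\ge4$.
Fix $n$ and a bound on the pivot growth. Then~\eqref{eq:LU} and Theorem~\ref{thm:sharp}
determine, up to constants, the worst case of MSM over all problems with $K_A\le k_A$ and
$K_B\le k_B$. Here $k_A$ and $k_B$ are any numbers above a constant, with $\eps k_B$ small.
The worst backward error, and the worst forward error capped at one, are of order
\[
\min\{1,\ \eps(1+\eps k_Ak_B)\}\qquad\text{and}\qquad
\min\{1,\ \eps k_B(1+\eps k_Ak_B)\}.
\]
In particular, MSM is backward stable on such a class exactly when $\eps k_Ak_B$ is bounded.

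\begin{example}
In double precision take $\mu=\delta=2^{-40}$, so that $\rho=2^{-14}$ and $\sigma=2^{-29}$.
Both condition numbers are below $10^{13}$, and $\eps\kappa(B)<10^{-3}$. Yet
\[
x=(1+2^{-14}+2^{-29},\ 0,\ -2048,\ -2048)^T,\qquad \wh x=(1+2^{-14},\ 0,\ 0,\ 0)^T .
\]
The relative forward error exceeds $0.99$, and the backward error exceeds $10^{-10}$.
\end{example}

\begin{example}
The additional term in Corollary~\ref{cor:MSM}(b) is needed for general solvers. Let
$A=\diag(1,\delta)$ and $u=v=b=e_2$, where $\delta\in[8\eps,\sqrt{\eps}]$ is a power of two.
Then $K_B\asymp1$. Put $\rho=2\eps/\delta$ and $g=\rho/\delta$. A solver with backward error
$\OO(\eps)$ may return
\[
\wh y=(1+\rho)(1+\delta)\delta^{-1}e_2,\qquad\wh z=\delta^{-1}e_2 .
\]
Then $\wh\theta=1+\rho$ and $\wh d=-\rho e_2$ exactly, and the solver may return
$\wh w=(\eps g,-g)^T$. We get $\wh p=-\big(g+(1+\delta)^{-1}\big)\langle2\rangle e_2$. Since
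$\eps g\le1$, it follows that $\|\wh x\|\lesssim1$ and $\wh x_1=\eps g$, whereas $x_1=0$.
Both errors are therefore at least of order $\eps g\asymp\eps^2\kappa(A)^2$.
\end{example}

\subsection{Can a small capacitance make MSM worse than SM?}
The experiments in~\cite[\S5.1]{HN26} showed no loss of backward stability as
$\beta\to0$. Such a loss can occur, even for $A=I$. So the assumption on $K_B$ in
Theorem~\ref{thm:MSM} cannot be dropped.

\begin{example}
Let $A=I_2$, $u=(1,1)^T$, $v=(-1,\eps)^T$ and $b=(1,0)^T$. Then $K_B\asymp1/\eps$ and
$x=(1+1/\eps,\,1/\eps)^T$. Steps 1--3 are exact, with $\beta=\eps$ and $\theta=-1/\eps$. Since
$\fl(1+1/\eps)=1/\eps$, SM returns $u/\eps$, which is the correctly rounded solution.
MSM continues with $\wh w=\wh d=u/\eps$. It then computes, without further error,
$v^T\wh w=1-1/\eps$, $\wh\theta_1=1/\eps$ and $\wh p=\wh w$. Its output is $\wh x=0$, whose
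backward error is $1$.
\end{example}

\section*{Summary and future directions}
With LU-based solves, the worst-case growth in the errors of MSM is of order
$1+\eps K_AK_B$, so the method is neither backward nor forward stable in general. Keeping the
basis orthonormal during substitution eliminates this growth. The resulting method, OSM, is
backward stable for every rank and all conditioning whenever the factorization of $A$ has
modest growth.

OSM needs access to the factors of $A$. For very sparse factors that are not banded, its
$\OO(nk^2\log n)$ term can dominate the cost, and we do not know whether the logarithm can be
removed without increasing the leading term in Proposition~\ref{prop:cost}. It would also be
useful to share work between right-hand sides that arrive one at a time, and to compare
tuned implementations.

\begin{thebibliography}{99}
\bibitem{LAPACK} E.~Anderson et al., \emph{LAPACK Users' Guide}, 3rd ed., SIAM, 1999.
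\bibitem{BBD} N.~Bosner, Z.~Bujanovi\'c, and Z.~Drma\v c, \emph{Parallel solver for shifted
systems in a hybrid CPU--GPU framework}, arXiv:1708.06290, 2017.
\bibitem{Chan} T.~F.~Chan, \emph{Deflation techniques and block-elimination algorithms for
solving bordered singular systems}, SIAM J. Sci. Statist. Comput., 5 (1984), pp.~121--134.
\bibitem{CG} S.~Chandrasekaran and M.~Gu, \emph{Fast and stable algorithms for banded plus
semiseparable systems of linear equations}, SIAM J. Matrix Anal. Appl., 25 (2003),
pp.~373--384.
\bibitem{Conte} S.~D.~Conte, \emph{The numerical solution of linear boundary value problems},
SIAM Rev., 8 (1966), pp.~309--321.
\bibitem{GGMS} P.~E.~Gill, G.~H.~Golub, W.~Murray, and M.~A.~Saunders, \emph{Methods for
modifying matrix factorizations}, Math. Comp., 28 (1974), pp.~505--535.
\bibitem{Godunov} S.~K.~Godunov, \emph{Numerical solution of boundary-value problems for
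systems of linear ordinary differential equations}, Uspekhi Mat. Nauk, 16 (1961),
pp.~171--174.
\bibitem{Govaerts} W.~Govaerts, \emph{Stable solvers and block elimination for bordered
systems}, SIAM J. Matrix Anal. Appl., 12 (1991), pp.~469--483.
\bibitem{GP} W.~Govaerts and J.~D.~Pryce, \emph{Block elimination with one refinement solves
bordered linear systems accurately}, BIT, 30 (1990), pp.~490--507.
\bibitem{Grcar} J.~F.~Grcar, \emph{Matrix stretching for linear equations}, Report
SAND90-8723, Sandia National Laboratories, 1990; arXiv:1203.2377.
\bibitem{Hager} W.~W.~Hager, \emph{Updating the inverse of a matrix}, SIAM Rev., 31 (1989),
pp.~221--239.
\bibitem{HN25} B.~Hashemi and Y.~Nakatsukasa, \emph{Instability of the Sherman-Morrison
formula and stabilization by iterative refinement}, arXiv:2510.01696, 2025.
\bibitem{HN26} B.~Hashemi and Y.~Nakatsukasa, \emph{Error bounds for the Sherman-Morrison
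formula and its modification with improved stability}, arXiv:2609.12266, 2026.
\bibitem{Higham} N.~J.~Higham, \emph{Accuracy and Stability of Numerical Algorithms},
2nd ed., SIAM, 2002.
\bibitem{Stewart} G.~W.~Stewart, \emph{On the solution of block Hessenberg systems}, Report
UMIACS TR-92-109, University of Maryland, 1992.
\bibitem{Yip} E.~L.~Yip, \emph{A note on the stability of solving a rank-$p$ modification of a
linear system by the Sherman--Morrison--Woodbury formula}, SIAM J. Sci. Statist. Comput.,
7 (1986), pp.~507--513.
\end{thebibliography}
\end{document}
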